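\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\GL}{GL}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\bx}{\boxtimes}

\begin{document}

\title{Tame stability conditions for products of affine quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be an affine quiver and $Q'$ any acyclic quiver. We construct central charges for the triangle product $Q\bx Q'$ whose stable nilpotent modules form one copy of the stable representations of $Q$ for each vertex of $Q'$. This proves a conjecture of Closset--Del Zotto for all pairs of affine quivers. We compute the refined Donaldson--Thomas series, and show that for such pairs the attractor invariants vanish away from the vertices and the kernel of the Euler form.
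\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The stable objects of a Calabi--Yau threefold with a compact divisor can rarely be listed, since their phases usually fill whole intervals. Closset and Del Zotto \cite{CZ} found an exception on local $\mb P^1\times\mb P^1$. For special central charges the phases accumulate at a single ray, and the spectrum consists of two copies of that of the Kronecker quiver $K_2$. They called this a tame chamber, and conjectured that it belongs to a general pattern.

The BPS quiver of five-dimensional pure gauge theory with simply laced group $G$ is the triangle product $K_2\bx\widehat G$, where $\widehat G$ is an affine quiver. The conjecture \cite[Section 7.3]{CZ} has two parts:
\begin{enumerate}
\item \emph{$K_2\bx\widehat G$ has two tame chambers, whose spectra are given by $\operatorname{rk}G+1$ copies of the roots of $K_2$ and by two copies of the roots of $\widehat G$;}
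\item \emph{for any two affine quivers, $\widehat H\bx\widehat G$ has a tame chamber given by $\operatorname{rk}H+1$ copies of the roots of $\widehat G$.}
\end{enumerate}
The threefold attached to $\widehat H\bx\widehat G$ is the canonical bundle of a product of two orbifold lines. If a factor has type $D$ or $E$, the corresponding line has three orbifold points and toric methods do not apply. We prove both parts, in the precise form given below.

\subsection{Results}
Affine quivers are acyclic in this paper. Let $Q$ be an affine quiver with minimal imaginary root $\delta$, and let $Q'$ be any acyclic quiver. Denote by $J$ the Jacobi algebra of $Q\bx Q'$ (Section \ref{sec:quiver}). Dimension vectors lie in $\mb Z^{Q_0}\otimes\mb Z^{Q'_0}$. A representation $E$ of $Q$, placed over the vertex $j$ of $Q'$, gives a $J$-module $E\bx S_j$.

We orient $Q$ so that it is \emph{balanced} (Definition \ref{def:bal}); in types $D$ and $E$ this means bipartite. It can always be achieved by reflections, which do not change the associated Calabi--Yau category. Definition \ref{def:Z} gives an explicit nonempty family of central charges, which we call admissible.

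\begin{thm}[=Theorem \ref{thm:stable}]\label{thm:A}
For an admissible central charge, the stable nilpotent $J$-modules are exactly the modules $E\bx S_j$, where $j\in Q'_0$ and $E$ is
\begin{enumerate}
\item an indecomposable preprojective or preinjective representation, or
\item a regular simple representation.
\end{enumerate}
The phases in (1) accumulate only at $\frac12$. The modules in (2) have phase $\frac12$, and so do all stable modules which are not nilpotent.
\end{thm}

Moreover $E\bx S_j$ is semistable for every indecomposable $E$, so each positive root of each copy of $Q$ occurs. The triangle product is symmetric in its factors. Thus for two balanced affine quivers the theorem applies twice to the same algebra, and gives the two conjectured chambers. The stable modules which are not nilpotent are classified in Proposition \ref{prop:middle}.

We next compute the refined Donaldson--Thomas series of every ray (Theorem \ref{thm:DT}). For $Q=K_2$ the answer is given by the Kac polynomials $A_\alpha$ of $Q'$.

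\begin{thm}[=Corollary \ref{cor:gauge}]\label{thm:B}
Let $Q=K_2$. For an admissible central charge the refined BPS invariants are
\[
\Omega(\beta\otimes e_j)=1,\qquad \Omega(\delta\otimes\alpha)=-(y+y^{-1})A_\alpha(y^2),
\]
where $\beta$ is a positive real root of $K_2$ and $\alpha$ is a positive root of $Q'$. All others vanish.
\end{thm}

For $Q'=\widehat G$ this is the complete refined spectrum of the pure gauge theory. It contains the classes $\delta\otimes\alpha$ for all positive roots $\alpha$ of $\widehat G$, whereas the conjectured list contains them only for simple roots. Finally we turn to the attractor invariants $\Omega_*$, from which all chambers are obtained by wall-crossing.

\begin{thm}[=Theorem \ref{thm:attr}]\label{thm:C}
Let $d$ be a dimension vector which is not the class of a vertex.
\begin{enumerate}
\item If $Q'$ is affine, then $\Omega_*(d)=0$ unless $d$ lies in the kernel of the skew Euler form.
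\item If $Q=K_2$, then $\Omega_*(d)=0$ unless $d=\delta\otimes\alpha$ with $(\alpha,e_j)\le0$ for all $j$. In that case $\Omega_*(d)=-(y+y^{-1})A_\alpha(y^2)$.
\end{enumerate}
\end{thm}

\subsection{Relation with \cite{CZ} and related works}
The conjecture is stated in physical language, and we read it as a statement about stability conditions for the quiver with potential. We do not claim that our central charges lie on the physical Coulomb branch. If $Q\ne K_2$, the Euler form need not vanish on the ray of phase $\frac12$. This is forced by the conjectured spectrum (Remark \ref{rem:forced}), and on that ray we then give a generating series instead of individual BPS invariants.

The case $Q=Q'=K_2$ was examined in \cite{CZ}, by Longhi \cite{Lon} and by Del Monte--Longhi \cite{DL}. Xiong \cite{Xio} classified the stable objects. Bridgeland--Del Monte--Giovenzana \cite{BDG} obtained the Donaldson--Thomas invariants by comparison with the resolved conifold, and treated several similar examples. Tame spectra of other local del Pezzo surfaces appear in \cite{BDT,DL,Del}. To our knowledge the conjecture was open for general pairs, including the pure gauge theories of types $D$ and $E$.

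Theorem \ref{thm:C}(1) is the analogue for these quivers of the attractor conjecture of \cite{BMP,MP}, which concerns local del Pezzo surfaces and toric threefolds. See \cite{BDLP} for local $\mb P^2$ and \cite{Xing} for local toric del Pezzo surfaces.

Several ingredients come from earlier work. For local $\mb P^1\times\mb P^1$, the identification of an autoequivalence with a shear of the central charge is due to \cite{DL} and is proved in \cite{Xio}. Lemma \ref{lem:shear} is a numerical version for the Auslander--Reiten translation. We apply a different fraction of this shear over each vertex of $Q'$, which makes Harder--Narasimhan filtrations computable one vertex at a time. Products of Dynkin quivers were studied in \cite{Kel13,CNV}. Preprojective algebras describe the light states of four-dimensional gauge theories in \cite{Cec}, and Kac polynomials occur as Donaldson--Thomas invariants of tripled quivers in \cite{Moz}. The transport of stable objects in Section \ref{sec:attr} is the mechanism behind the mutation invariance of scattering diagrams \cite{GHKK,Mou}.

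\section*{Notation and Conventions}
\begin{center}
\begin{tabular}{p{3.2cm}p{11cm}}
$i,a$ and $j,k,b$ & Vertices and arrows of $Q$ and of $Q'$. An arrow $a$ goes from $sa$ to $ta$.\\
$\chi,\ \chi'$ & Euler forms of $Q$ and $Q'$. We put $(\alpha,\beta)=\chi'(\alpha,\beta)+\chi'(\beta,\alpha)$.\\
$P_i,\ I_i$ & Indecomposable projective and injective representations of $Q$.\\
$S_j,\ e_j$ & Simple representation of $Q'$ at $j$, and its class.\\
$A$ & The algebra $\mb CQ\otimes\mb CQ'$, with Euler form $\chi_A=\chi\otimes\chi'$.\\
$\langle d,e\rangle$ & The skew Euler form $\chi_A(d,e)-\chi_A(e,d)$.\\
$d_j$ & Component of $d=\sum_j d_j\otimes e_j$ over the vertex $j$.\\
$\tau$ & Auslander--Reiten translation of $D^b(Q)$, so that $\Ext^1(E,F)^*=\Hom(F,\tau E)$.
\end{tabular}
\end{center}
Modules are finite-dimensional. The ground field is $\mb C$, except when we count points in Section \ref{sec:DT}. In linear and bilinear forms we write an object for its class.

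\section{Preliminaries}

\subsection{Affine quivers}
Put $r(d)=\chi(d,\delta)=-\chi(\delta,d)$. This form is $\tau$-invariant, and $r(P_i)=\delta_i$. The following facts hold over any field \cite{DR,Hap,GL}.
\begin{enumerate}
\item[(A1)] An indecomposable representation is preprojective, regular or preinjective according as $r>0$, $r=0$ or $r<0$. There are no nonzero maps from a later type to an earlier one. There are $h,\kappa>0$ with $\tau^{-h}d=d+\kappa\, r(d)\delta$ for all $d$.
\item[(A2)] The objects $\tau^{-n}P_i$, $n\in\mb Z$, are called transjective. Since $\tau P_i=I_i[-1]$, they are the preprojective indecomposables together with the shifts by $[-1]$ of the preinjective ones. Their endomorphisms are scalars. Every non-invertible map between them is a linear combination of composites of $\tau$-translates of the irreducible maps
\[
P_{ta}\to P_{sa},\qquad P_{sa}\to\tau^{-1}P_{ta}.
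\]
\item[(A3)] The regular representations form an abelian subcategory. It is a direct sum of tubes, indexed by the closed points $z\in\mb P^1$. The $p_z$ simple objects of a tube are permuted cyclically by $\tau$, and their classes add up to $\deg(z)\delta$. If $p_z=1$, the tube is the category of finite length $\mc O_{\mb P^1,z}$-modules. At most three points have $p_z>1$, and there are none for $K_2$. These exceptional points are rational, and their tubes are the categories of nilpotent representations of cyclic quivers.
\end{enumerate}

\subsection{Stability and Donaldson--Thomas invariants}\label{sec:preDT}
A central charge $Z$ on a finite length abelian category sends each nonzero object to the upper half plane and is additive. The phase is $\phi=\frac1\pi\arg Z$, and (semi)stability is understood as in \cite{Bri}. For a real linear form $\theta$, an object $M$ is $\theta$-stable if $\theta(M)=0$ and $\theta(N)<0$ for all subobjects $0\ne N\subsetneq M$. Semistability is defined by the weak inequality \cite{Kin}.

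Put $q=y^2$. Consider the completed quantum torus over $\mb Q(y)$, with $x^dx^e=(-y)^{\langle d,e\rangle}x^{d+e}$, and the series
\begin{equation}\label{eq:series}
\mb A=\sum_d(-y)^{\chi_A(d,d)}\frac{[\rep(A,d)]}{[\GL_d]}\,x^d .
\end{equation}
Here $[\,\cdot\,]$ is the virtual Poincar\'e polynomial, with value $q$ on the affine line. The potential of Section \ref{sec:quiver} has a cut with quotient algebra $A$. By dimensional reduction \cite{MMNS,Dav}, $\mb A$ is therefore its refined Donaldson--Thomas series.

Given $Z$, there is a unique factorization $\mb A=\prod\mb A_\phi$, with phases decreasing from left to right, in which $\mb A_\phi-1$ involves only classes of phase $\phi$. Likewise $\theta$ gives a unique factorization $\mb A=\mb A^\theta_+\mb A^\theta_0\mb A^\theta_-$ according to the sign of $\theta$. The coefficients of $\mb A_\phi$ and $\mb A_0^\theta$ are the virtual classes of the stacks of semistable $J$-modules \cite{DM}. In particular, a coefficient vanishes if there is no semistable module of that class.

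If $\langle-,-\rangle$ vanishes on the classes occurring in $\mb A_\phi$, the BPS invariants are defined by
\[
\mb A_\phi=\Exp\Bigl(\sum_d\frac{\Omega(d)\,x^d}{y^{-1}-y}\Bigr),\qquad \Exp(f)=\exp\sum_{n\ge1}\frac{\psi_nf}{n},
\]
where $\psi_n$ sends $y$ to $y^n$ and $x^d$ to $x^{nd}$. The same definition applies to $\mb A^\theta_0$.

Call $\theta$ generic for $d$ if the integral classes in its kernel are exactly those proportional to $d$. The attractor invariant $\Omega_*(d)$ is the BPS invariant of $d$ for a generic $\theta$ sufficiently close to $\langle-,d\rangle$. It is independent of this choice \cite{MP}.

We shall use Hua's formula in the following form.

\begin{thm}[{\cite{Hua}, see also \cite{Moz,Sch}}]\label{thm:hua}
Let $A_\alpha(q)$ count the absolutely indecomposable representations of $Q'$ of class $\alpha$ over $\mb F_q$, up to isomorphism. Summing over isomorphism classes of all representations,
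\[
\sum_V\frac{|\End^{\mathrm{nil}}V|}{|\Aut V|}\,w^{[V]}=\Exp\Bigl(\sum_\alpha\frac{A_\alpha(q)}{q-1}\,w^\alpha\Bigr).
\]
\end{thm}

\subsection{Simple tilts}
Let $\mc D$ be a $3$-Calabi--Yau category with Euler form $\langle-,-\rangle$. Let $\mc B\subset\mc D$ be a finite length heart with finitely many simple objects. We call a simple object $T$ \emph{good} if there is no simple $X$, including $X=T$, with both $\Ext^1(T,X)$ and $\Ext^1(X,T)$ nonzero. Then $T$ is spherical, and its twist $\Tw_T$ \cite{ST} acts on classes by $d\mapsto d-\langle T,d\rangle[T]$.

By \cite[Proposition 5.4]{KQ}, the tilts $L_T\mc B=\langle T[1],{}^\perp T\rangle$ and $R_T\mc B=\langle T^\perp,T[-1]\rangle$ have finite length. The simple objects of $L_T\mc B$ are $T[1]$ and the objects $X'$ below, and those of $R_T\mc B$ are $T[-1]$ and the objects $X''$. Here $X\neq T$ runs over the simple objects of $\mc B$, and the extensions are universal:
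\[
0\to T\otimes\Ext^1(X,T)^*\to X'\to X\to0,\qquad 0\to X\to X''\to T\otimes\Ext^1(T,X)\to0 .
\]

\begin{lem}\label{lem:tilt}
Let $T$ be good and $M\in\mc B$.
\begin{enumerate}
\item $\Tw_T(L_T\mc B)=R_T\mc B$.
\item Suppose $M$ is $\theta$-stable. If $\theta(T)<0$, it is a $\theta$-stable object of $L_T\mc B$. If $\theta(T)>0$, it is a $\theta$-stable object of $R_T\mc B$.
\item Suppose $M$ is not simple. If it is simple in $L_T\mc B$, then $\langle T,M\rangle>0$. If it is simple in $R_T\mc B$, then $\langle T,M\rangle<0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We compare simple objects. First, $\Tw_T(T[1])=T[-1]$. If $\Ext^1(X,T)=0$, then $X'=X$ and $\Hom^\bullet(T,X)$ lies in degree $1$, so $\Tw_TX'=X''$. Otherwise $\Ext^1(T,X)=0$. Then $\Hom^\bullet(T,X')$ is $\Ext^1(X,T)^*$ in degree $0$, and $\Tw_TX'=X=X''$.

(2) If $\theta(T)<0$, then $T$ is not a quotient of $M$, so $M\in L_T\mc B$. Let $N$ be a subobject of $M$ in $L_T\mc B$. Taking cohomology with respect to $\mc B$ shows that $N\in\mc B$, and gives an exact sequence $0\to T^{\oplus n}\to N\to M$. Hence $\theta(N)\le0$, with equality only for $N=0$ and $N=M$. The other case is dual.

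(3) In the first case $M=X'$ with $\Ext^1(X,T)\ne0$, so $\langle T,M\rangle=\langle T,X\rangle=\dim\Ext^1(X,T)>0$. The second case is dual.
\end{proof}

\section{The quiver and its representations}\label{sec:quiver}

The triangle product $Q\bx Q'$ \cite{Kel13} has vertices $(i,j)$ and three kinds of arrows:
\[
(a,j):(sa,j)\to(ta,j),\quad (i,b):(i,sb)\to(i,tb),\quad (a,b):(ta,tb)\to(sa,sb).
\]
With paths composed from right to left, its potential is
\[
W=\sum_{a,b}(a,b)\bigl((ta,b)(a,sb)-(a,tb)(sa,b)\bigr).
\]
Exchanging $Q$ and $Q'$ only changes the sign of $W$. Let $J$ be the uncompleted Jacobi algebra. The arrows $(a,b)$ form a cut, and the quotient of $J$ by them is $A$.

\begin{lem}\label{lem:modules}
A $J$-module is the same as a family $(M_j)$ of representations of $Q$, with morphisms $f_b:M_{sb}\to M_{tb}$ and $g_b:M_{tb}\to\tau M_{sb}$ such that, for every $j$,
\begin{equation}\label{eq:rel}
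\sum_{sb=j}g_bf_b=\sum_{tb=j}\tau(f_b)g_b .
\end{equation}
Morphisms are families commuting with $f$ and $g$. Subrepresentations $N_j\subset M_j$ form a submodule if and only if the maps
\begin{equation}\label{eq:sub}
N_{sb}\to M_{tb}/N_{tb},\qquad N_{tb}\to\tau(M_{sb}/N_{sb})
\end{equation}
induced by $f_b$ and $g_b$ vanish for all $b$.
\end{lem}
\begin{proof}
For representations $E,F$ of $Q$, the map
\[
\partial:\bigoplus_i\Hom(E_i,F_i)\to C^1(E,F):=\bigoplus_a\Hom(E_{sa},F_{ta}),\qquad \partial u=(u_{ta}E_a-F_au_{sa})_a,
\]
has kernel $\Hom(E,F)$ and cokernel $\Ext^1(E,F)$.

In a representation of $Q\bx Q'$, the arrows $(a,j)$ define representations $M_j$ of $Q$, and the arrows $(i,b)$ define linear maps $f_b:M_{sb}\to M_{tb}$. Through the trace pairing, the arrows $(a,b)$ define a linear form $g_b$ on $C^1(M_{sb},M_{tb})$. The $J$-modules are the critical points of $\operatorname{Tr}W=\sum_bg_b(\partial f_b)$.

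Varying $g_b$ gives the condition that $f_b$ is a morphism. Varying $f_b$ gives the condition that $g_b$ kills the image of $\partial$, that is,
\[
g_b\in\Ext^1(M_{sb},M_{tb})^*=\Hom(M_{tb},\tau M_{sb}).
\]
Varying $M_j$ in a direction $\xi\in C^1(M_j,M_j)$ gives $\sum_{sb=j}g_b(f_b\xi)=\sum_{tb=j}g_b(\xi f_b)$, which is \eqref{eq:rel}. The statements on morphisms and submodules follow because the embedding $\Hom(F,\tau E)\hookrightarrow C^1(E,F)^*$ is natural in $E$ and $F$.
\end{proof}

\section{Translation and central charges}

We give the arrows of $Q$ weights $\epsilon_a\in(0,1)$. If $Q$ is a tree, put $\epsilon_a=\frac12$. If $Q$ is a cycle with $n_1$ clockwise and $n_2$ anticlockwise arrows, give these the weights $n_2/(n_1+n_2)$ and $n_1/(n_1+n_2)$ respectively. In both cases there are real numbers $\mu_i$, unique up to a common constant, with $\mu_{sa}-\mu_{ta}=\epsilon_a$. For each $i$ we also have
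\begin{equation}\label{eq:harm}
\sum_{ta=i}\delta_{sa}+\sum_{sa=i}\delta_{ta}=2\delta_i,\qquad
\sum_{ta=i}\delta_{sa}\epsilon_a+\sum_{sa=i}\delta_{ta}(1-\epsilon_a)=\delta_i .
\end{equation}
The first identity defines $\delta$, and for trees it implies the second. For a cycle, the two terms of the second are $n_1/(n_1+n_2)$ and $n_2/(n_1+n_2)$.

\begin{defi}\label{def:bal}
$Q$ is balanced if the $\mu_i$ can be chosen in $(0,1)$.
\end{defi}

Every affine quiver becomes balanced after reflections. Indeed, choose the $\mu_i$ non-integral. If the largest exceeds $1$, its vertex $i$ is a source, and we reflect there and replace $\mu_i$ by $\mu_i-1$. If the smallest is negative, we reflect at that sink and add $1$. Each step lowers $\sum_i|\lfloor\mu_i\rfloor|$, so the process stops. From now on $Q$ is balanced and the $\mu_i\in(0,1)$ are fixed.

Define a linear form $\lambda$ by $\lambda(P_i)=\delta_i\mu_i$. For a class with $r\ne0$, define its slope to be $\mu=\lambda/r$.

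\begin{lem}\label{lem:shear}
We have $\lambda\circ\tau^{-1}=\lambda+r$. Consequently:
\begin{enumerate}
\item $\mu(\tau^{-n}P_i)=\mu_i+n$ and $\mu(\tau^nI_i)=\mu_i-n-1$;
\item if $E,F$ are transjective, $E\not\cong F$ and $\Hom(E,F)\ne0$, then $\mu(E)<\mu(F)$;
\item $\lambda$ is positive on nonzero regular representations.
\end{enumerate}
\end{lem}
\begin{proof}
The almost split sequences give
\[
[\tau^{-1}P_i]=\sum_{ta=i}[P_{sa}]+\sum_{sa=i}[\tau^{-1}P_{ta}]-[P_i].
\]
By induction starting from the sinks, and by \eqref{eq:harm},
\[
\lambda(\tau^{-1}P_i)=\sum_{ta=i}\delta_{sa}(\mu_i+\epsilon_a)+\sum_{sa=i}\delta_{ta}(\mu_i+1-\epsilon_a)-\delta_i\mu_i=\delta_i(\mu_i+1).
\]
The classes $[P_i]$ form a basis, so this proves the identity and (1). The irreducible maps in (A2) raise the slope by $\epsilon_a$ or $1-\epsilon_a$, which gives (2). Applying $\lambda$ to the formula in (A1) gives $\lambda(\delta)=h/\kappa>0$. Since $\lambda$ is constant on the $\tau$-orbit of a regular simple representation, (3) follows from (A3).
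\end{proof}

\begin{defi}\label{def:Z}
Choose real numbers $m_j>0$ and $c_j$ such that
\[
0<\mu_i+c_j<1\quad\text{for all }i,j,\qquad c_{sb}<c_{tb}\quad\text{for all }b.
\]
The corresponding \emph{admissible central charge} is
\[
Z(d)=\sum_jZ_j(d_j),\qquad Z_j=m_j\bigl(r+\sqrt{-1}\,(\lambda+c_jr)\bigr).
\]
\end{defi}

Such $c_j$ exist because $Q'$ is acyclic: take them small and increasing along the arrows. Note that $|c_j-c_k|<1$ for all $j,k$. By Lemma \ref{lem:shear}, $\lambda+c_jr$ is positive on every indecomposable representation $E$. Hence $Z_j$ and $Z$ are central charges, and the phase of $Z_j(E)$ is
\begin{equation}\label{eq:phase}
\phi_j(E)=\begin{cases}
\frac1\pi\arctan(\mu(E)+c_j)\in(0,\frac12)&E\text{ preprojective},\\
\frac12&E\text{ regular},\\
1+\frac1\pi\arctan(\mu(E)+c_j)\in(\frac12,1)&E\text{ preinjective}.
\end{cases}
\end{equation}

\begin{lem}\label{lem:order}
Let $E,F$ be indecomposable representations of $Q$. Suppose that $j=k$ or that there is an arrow $j\to k$.
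\begin{enumerate}
\item If $\Hom(E,F)\ne0$, then $\phi_j(E)\le\phi_k(F)$. Equality requires that $E$ and $F$ are both regular, or that $j=k$ and $E\cong F$.
\item If $\Ext^1(E,F)\ne0$, then $\phi_k(F)\le\phi_j(E)$. Equality requires that $E$ and $F$ are both regular.
\end{enumerate}
\end{lem}
\begin{proof}
In (2) we have $\Hom(F,\tau E)\ne0$, and $\tau E$ is a representation of the same type as $E$. So if the types of $E$ and $F$ differ, or both are regular, the claims follow from (A1) and \eqref{eq:phase}.

Otherwise we use Lemma \ref{lem:shear} and $0\le c_k-c_j<1$. In (1) we get $\mu(E)+c_j\le\mu(F)+c_k$, with equality only if $E\cong F$ and $j=k$. In (2) we get $\mu(F)\le\mu(E)-1$, hence $\mu(F)+c_k<\mu(E)+c_j$.
\end{proof}

\section{Semistable objects}

We fix an admissible central charge $Z$.

\subsection{Objects over one vertex}

\begin{lem}\label{lem:one}
Every indecomposable representation $E$ of $Q$ is $Z_j$-semistable. It is stable if and only if it is non-regular or regular simple. The same statements hold for the $J$-module $E\bx S_j$ and $Z$.
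\end{lem}
\begin{proof}
Apply Lemma \ref{lem:order}(1), with $j=k$, to the indecomposable summands of a nonzero proper subrepresentation $N\subset E$. This gives $\phi_j(N)\le\phi_j(E)$, with equality exactly when $N$ and $E$ are regular. The submodules of $E\bx S_j$ are the modules $N\bx S_j$.
\end{proof}

In particular, the Harder--Narasimhan filtration of a representation of $Q$ is obtained by grouping its indecomposable summands by phase.

\subsection{Completeness of the list}

\begin{prop}\label{prop:HN}
A nonzero $J$-module $M$ is semistable of phase $\phi$ if and only if, for every $j$, each indecomposable summand $E$ of $M_j$ has $\phi_j(E)=\phi$.
\end{prop}
\begin{proof}
Suppose the condition holds, and let $N$ be a nonzero submodule. Each nonzero $Z_j(N_j)$ has phase at most $\phi$, so their sum does too. Thus $M$ is semistable.

Conversely, let $\phi$ be the largest of the phases $\phi_j(E)$ which occur in $M$. Write $M_j=N_j\oplus L_j$, where $N_j$ collects the summands of phase $\phi$. By Lemma \ref{lem:order},
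\[
\Hom(N_{sb},L_{tb})=0,\qquad \Hom(N_{tb},\tau L_{sb})=\Ext^1(L_{sb},N_{tb})^*=0 .
\]
Both maps in \eqref{eq:sub} therefore vanish, and $N$ is a submodule of phase $\phi$. It destabilizes $M$ unless every $L_j$ is zero.
\end{proof}

\begin{thm}\label{thm:stable}
\begin{enumerate}
\item The stable $J$-modules of phase different from $\frac12$ are the $E\bx S_j$ with $E$ indecomposable and non-regular. Their phases accumulate only at $\frac12$.
\item The stable nilpotent $J$-modules of phase $\frac12$ are the $E\bx S_j$ with $E$ regular simple.
\end{enumerate}
\end{thm}
\begin{proof}
The listed modules are nilpotent, and they are stable by Lemma \ref{lem:one}.

(1) Let $M$ be semistable of phase $\phi\ne\frac12$. By Proposition \ref{prop:HN} and the strict inequalities of Lemma \ref{lem:order}, all $f_b$ and $g_b$ vanish. So $M$ is a direct sum of listed modules. The assertion on phases follows from \eqref{eq:phase} and Lemma \ref{lem:shear}(1).

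(2) Let $M$ be stable and nilpotent of phase $\frac12$, so that every $M_j$ is regular. For a path $\pi$ in $Q'$, possibly trivial, let $f_\pi$ be the composite of the maps $f_b$ along it. Put
\[
N_j=\bigcap_{\pi,b}\ker(g_bf_\pi)\subset M_j,
\]
where $\pi$ runs over the paths from $j$ to $tb$. By \eqref{eq:sub} this is a submodule. It is nonzero, because it contains the socle of the nilpotent module $M$. Its components are regular by (A3), so it has phase $\frac12$. Therefore $N=M$, which means $g=0$.

Now choose a sink $j$ of the support of $M$ in $Q'$, and a regular simple subrepresentation $E\subset M_j$. Then $E\bx S_j$ is a submodule of phase $\frac12$, so it equals $M$.
\end{proof}

Let $\Pi(Q')$ be the preprojective algebra. We grade it by giving each arrow $b$ degree $0$ and its opposite $b^*$ degree $1$.

\begin{prop}\label{prop:middle}
Up to isomorphism, the stable $J$-modules of phase $\frac12$ correspond bijectively to pairs $(z,V)$, where $z\in\mb P^1$ and $V$ is a simple object in the category of $\mb Z/p_z$-graded $\Pi(Q')$-modules.
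\end{prop}
\begin{proof}
By Proposition \ref{prop:HN}, these are the simple objects among the modules with regular components. For $z\in\mb P^1$, let $N_j\subset M_j$ be the sum of the regular simple subrepresentations lying in the tube at $z$. This construction is functorial and commutes with $\tau$, so it gives a submodule. A stable $M$ therefore has the form
\[
M_j=\bigoplus_{n\in\mb Z/p_z}V_{j,n}\otimes R_n
\]
for a unique $z$, where the $R_n$ are the simple objects of the tube. Fix isomorphisms $\tau R_{n+1}\cong R_n$. Then $f_b$ and $g_b$ amount to linear maps $V_{sb,n}\to V_{tb,n}$ and $V_{tb,n}\to V_{sb,n+1}$, and \eqref{eq:rel} becomes the preprojective relation. Morphisms correspond to graded morphisms, and submodules with regular components correspond to graded submodules.
\end{proof}

For example, let $Q=K_2$ and let $Q'$ be affine with minimal imaginary root $\delta'$. The simple $\Pi(Q')$-modules other than the $S_j$ have class $\delta'$ \cite{CBH}. So every stable module which is not nilpotent has the class $\delta\otimes\delta'$ of a point of the threefold.

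\begin{rem}\label{rem:forced}
Take any central charge on $\rep Q$ for which all non-regular indecomposables are semistable. A nonzero subrepresentation of a regular representation has a nonzero map to $\bigoplus_i\tau^nI_i$ for every $n\geq0$, and the phases of the $\tau^nI_i$ tend to that of $\delta$. Together with the dual argument, this shows that every regular representation is semistable with the phase of $\delta$.

Hence, in any chamber with the conjectured spectrum and one accumulation ray, all modules $R\bx S_j$ with $R$ regular lie on that ray. If $R$ is a simple object of an exceptional tube and $j\to k$ is an arrow, then $\langle R\bx S_j,R\bx S_k\rangle\ne0$.
\end{rem}

\section{Donaldson--Thomas invariants}\label{sec:DT}

For an exceptional point $z$, put
\begin{equation}\label{eq:tube}
\mb T_z=\sum_{(M_j)}(-y)^{\chi_A(d,d)}\,\frac{\prod_b|\Hom(M_{sb},M_{tb})|}{\prod_j|\Aut M_j|}\,x^d,\qquad d=\sum_j[M_j]\otimes e_j .
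\end{equation}
Here each $M_j$ runs over the isomorphism classes of the tube at $z$ over $\mb F_q$. The terms are explicit rational functions of $y$. Indeed, if $R_{n,l}$ is the indecomposable with regular socle $R_n$ and regular length $l$, then
\[
\dim\Hom(R_{n,l},R_{n',l'})=\#\{1\le v\le\min(l,l'):n+l-v\equiv n'\bmod p_z\}.
\]
For $M=\bigoplus R_{n,l}^{\oplus a_{n,l}}$ we have $|\Aut M|=|\End M|\prod_{n,l}\prod_{v=1}^{a_{n,l}}(1-q^{-v})$.

\begin{thm}\label{thm:DT}
Let $Z$ be admissible, and let $\nu$ be the number of exceptional points of $Q$. For $\phi\ne\frac12$,
\[
\mb A_\phi=\prod_{\phi_j(E)=\phi}\Exp\Bigl(\frac{x^{[E]\otimes e_j}}{y^{-1}-y}\Bigr),
\]
where the product is over pairs $(E,j)$ with $E$ indecomposable. Furthermore
\[
\mb A_{1/2}=\Exp\Bigl(\frac{q+1-\nu}{q-1}\sum_\alpha A_\alpha(q)\,x^{\delta\otimes\alpha}\Bigr)\prod_{z\text{ exceptional}}\mb T_z .
\]
In each formula the factors commute.
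\end{thm}
\begin{proof}
We first work over $\mb F_q$, where Lemma \ref{lem:order} still holds. An $A$-module is a family $(M_j,f_b)$. For a class $\mc C$ of $A$-modules, put
\[
\mb A(\mc C)=\sum_{M\in\mc C/\cong}\frac{(-y)^{\chi_A(M,M)}}{|\Aut M|}\,x^{[M]} .
\]
Let $\mc C_\phi$ consist of the modules such that every summand $E$ of every $M_j$ has $\phi_j(E)=\phi$. By Lemma \ref{lem:order}(1), the maps $f_b$ respect the Harder--Narasimhan filtrations of the $M_j$. Thus each $A$-module has a unique filtration with factors in categories $\mc C_\phi$ of decreasing phase.

Let $N\in\mc C_\phi$ and $L\in\mc C_{\phi'}$ with $\phi>\phi'$. The standard resolution for representations of $Q'$ exhibits $\Ext^2_A(L,N)$ as a quotient of $\bigoplus_b\Ext^1_Q(L_{sb},N_{tb})$. This vanishes by Lemma \ref{lem:order}(2). The groupoid of extensions of $L$ by $N$ therefore has cardinality
\[
|\Ext^1_A(L,N)|/|\Hom_A(L,N)|=q^{-\chi_A(L,N)} .
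\]
The same holds if $N$ is an iterated extension of modules of phases larger than $\phi'$. By the multiplication rule of the quantum torus,
\begin{equation}\label{eq:fact}
\mb A(\operatorname{mod}A)=\prod_{\phi\text{ decreasing}}\mb A(\mc C_\phi).
\end{equation}

Let $\phi\ne\frac12$. By Lemma \ref{lem:order}, the objects of $\mc C_\phi$ are direct sums of the finitely many $E\bx S_j$ of phase $\phi$. These have no maps between them and are orthonormal for $\chi_A$. One of class $d$ contributes the factor
\[
\sum_{n\ge0}\frac{(-y)^{n^2}}{|\GL_n(\mb F_q)|}\,x^{nd}=\sum_{n\ge0}\frac{y^nx^{nd}}{(1-q)\cdots(1-q^n)}=\Exp\Bigl(\frac{x^d}{y^{-1}-y}\Bigr).
\]

The category $\mc C_{1/2}$ is a direct sum over the tubes, and different tubes are orthogonal for $\chi$. An exceptional tube contributes \eqref{eq:tube}. At any other point, of degree $n$, an object is a representation of $Q'$ over $\mb F_{q^n}$ with a nilpotent endomorphism, and $\chi_A$ vanishes on these objects. By Theorem \ref{thm:hua}, the point contributes $\psi_n\Exp(F)$, where $F=\sum_\alpha A_\alpha(q)x^{\delta\otimes\alpha}/(q-1)$. The complement of the exceptional points has $q^n+1-\nu$ points over $\mb F_{q^n}$. So the logarithm of the product of these contributions is
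\[
\sum_{n\ge1}\frac{q^n+1-\nu}{n}\,\psi_nF=\log\Exp\bigl((q+1-\nu)F\bigr).
\]

It follows from \eqref{eq:fact} that $|\rep(A,d)(\mb F_q)|$ is a rational function of $q$. It is an integer for every prime power, so it is a polynomial. By Katz's theorem \cite[Appendix]{HRV}, a counting polynomial evaluated at $y^2$ is the virtual Poincar\'e polynomial of the complex variety. Hence \eqref{eq:fact} is a factorization of \eqref{eq:series} by decreasing phase, and the theorem follows from uniqueness.
\end{proof}

\begin{cor}\label{cor:gauge}
For $Q=K_2$, the nonzero BPS invariants are $\Omega(\beta\otimes e_j)=1$ for positive real roots $\beta$ of $K_2$, and $\Omega(\delta\otimes\alpha)=-(y+y^{-1})A_\alpha(y^2)$ for positive roots $\alpha$ of $Q'$. In particular, for $Q'=\widehat G$,
\[
\Omega(\delta\otimes\alpha)=\begin{cases}-(y+y^{-1})&\alpha\text{ real},\\-(y+y^{-1})(y^2+\operatorname{rk}G)&\alpha\text{ imaginary}.\end{cases}
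\]
\end{cor}
\begin{proof}
Here $\nu=0$. The polynomial $A_\alpha$ is nonzero exactly for positive roots. For $\widehat G$ it equals $1$ on real roots and $q+\operatorname{rk}G$ on imaginary roots.
\end{proof}

\section{Simple tilts and attractor invariants}\label{sec:attr}

\subsection{A sequence of hearts}
Let $\mc D$ be the derived category of dg modules over the Ginzburg algebra of $(Q\bx Q',W)$ whose total cohomology is finite-dimensional and nilpotent. Its standard heart $\mc B_0$ consists of the nilpotent $J$-modules. The Ginzburg algebra is the $3$-Calabi--Yau completion of $A$. By \cite{Kel11}, there is an exact functor $D^b(A)\to\mc D$ with
\[
\Hom^n_{\mc D}(M,N)=\Ext^n_A(M,N)\oplus\Ext_A^{3-n}(N,M)^* .
\]
So the Euler form of $\mc D$ is $\langle-,-\rangle$. Let $n_{jk}$ be the number of arrows $j\to k$. For $E,F\in D^b(Q)$, the K\"unneth formula gives
\begin{equation}\label{eq:ext}
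\Hom^1_{\mc D}(E\bx S_j,F\bx S_k)=\begin{cases}
\Ext^1(E,F)\oplus\Ext^2(F,E)^*&j=k,\\
\Hom(E,F)^{\oplus n_{jk}}\oplus\Hom(E,\tau F)^{\oplus n_{kj}}&j\ne k.\end{cases}
\end{equation}

Fix $c_j$ as in Definition \ref{def:Z}. List all pairs of a transjective object and a vertex of $Q'$ as $(E_n,j_n)$, $n\in\mb Z$, in such a way that
\[
\ell_n=\mu(E_n)+c_{j_n}
\]
is non-decreasing, and is positive exactly for $n\ge0$. Then $\ell_n\to\pm\infty$ as $n\to\pm\infty$. Let $\mc H_{n,j}\subset D^b(Q)$ be the additive closure of the regular representations together with
\[
E_u\quad(u\ge n,\ j_u=j),\qquad E_u[1]\quad(u<n,\ j_u=j).
\]
Thus $\mc H_{0,j}=\rep Q$.

For $j=j_n$, Lemma \ref{lem:shear}(2) shows that $E_n$ receives no nonzero map from another indecomposable of $\mc H_{n,j}$. Similarly $E_n[1]$ has no nonzero map to another indecomposable of $\mc H_{n+1,j}$. By induction in both directions, each $\mc H_{n,j}$ is therefore the category of representations of a quiver obtained from $Q$ by reflections. The step from $\mc H_{n,j_n}$ to $\mc H_{n+1,j_n}$ is the reflection which replaces the simple projective $E_n$ by the simple injective $E_n[1]$. Put $T_n=E_n\bx S_{j_n}$.

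\begin{lem}\label{lem:hearts}
For every $n\in\mb Z$ there is a finite length heart $\mc B_n\subset\mc D$ whose simple objects are the $F\bx S_j$ with $F$ simple in $\mc H_{n,j}$. The object $T_n$ is good in $\mc B_n$, the object $T_n[1]$ is good in $\mc B_{n+1}$, and
\[
\mc B_{n+1}=L_{T_n}\mc B_n,\qquad \mc B_n=R_{T_n[1]}\mc B_{n+1}.
\]
\end{lem}
\begin{proof}
Write $E=E_n$ and $j=j_n$. Let $k\ne j$, and let $F$ be an indecomposable object of $\mc H_{n,k}=\mc H_{n+1,k}$. We claim that
\begin{equation}\label{eq:van}
\Hom^1_{\mc D}(F\bx S_k,T_n)=0=\Hom^1_{\mc D}(T_n[1],F\bx S_k).
\end{equation}

The first space is $\Hom(F,E)^{\oplus n_{kj}}\oplus\Hom(F,\tau E)^{\oplus n_{jk}}$. By (A1) it vanishes unless $F=E_u$ with $u\ge n$, in which case $\mu(F)+c_k\ge\mu(E)+c_j$. This gives $\mu(F)>\mu(\tau E)$, and also $\mu(F)>\mu(E)$ if $n_{kj}\ne0$. So the space vanishes by Lemma \ref{lem:shear}(2).

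The second space is $\Hom(E[1],F)^{\oplus n_{jk}}\oplus\Hom(E[1],\tau F)^{\oplus n_{kj}}$. It vanishes unless $F=E_u[1]$ with $u<n$, in which case $\mu(E_u)+c_k\le\mu(E)+c_j$. This gives $\mu(\tau E_u)<\mu(E)$, and also $\mu(E_u)<\mu(E)$ if $n_{jk}\ne0$. This proves \eqref{eq:van}.

The categories $\mc H_{n,j}$ are hereditary, so by \eqref{eq:ext} extensions over the single vertex $j$ are the same in $\mc D$ as in $D^b(Q)$. By \eqref{eq:van}, the tilt at $T_n$ or $T_n[1]$ leaves the simple objects over the other vertices unchanged, and over $j$ it is the reflection described above. Goodness follows from \eqref{eq:van}, since $E$ is projective in $\mc H_{n,j}$ and $E[1]$ is injective in $\mc H_{n+1,j}$. We conclude by induction from $\mc B_0$ in both directions.
\end{proof}

\subsection{Attractor invariants}
Say that a class $d$ is \emph{self-stable} in $\mc B_n$ if there are forms $\theta$, generic for $d$ and arbitrarily close to $\langle-,d\rangle$, for which $\mc B_n$ contains a non-simple $\theta$-stable object of class $d$.

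\begin{prop}\label{prop:self}
If $d$ is self-stable in $\mc B_0$, then $r(d_j)=0$ for all $j$, and $\langle T_n,d\rangle\le0$ for all $n\in\mb Z$.
\end{prop}
\begin{proof}
Define classes $d^n$ by $d^0=d$ and
\begin{equation}\label{eq:rec}
d^{n+1}=d^n+\max\bigl(0,\langle T_n,d^n\rangle\bigr)[T_n].
\end{equation}
Since $\langle T_n,d^{n+1}\rangle=\langle T_n,d^n\rangle$, this also determines $d^n$ for $n<0$.

We first show that $d^n$ is self-stable in $\mc B_n$. Assume this for some $n$, and take $\theta$ close to $\langle-,d^n\rangle$ with a non-simple $\theta$-stable object $M$. The class $d^n$ is not proportional to $[T_n]$, because $T_n$ has no self-extensions. Hence $\theta(T_n)\ne0$.

If $\theta(T_n)<0$, then $\langle T_n,d^n\rangle\le0$ and $d^{n+1}=d^n$. By Lemma \ref{lem:tilt}, $M$ is stable and non-simple in $\mc B_{n+1}$. If $\theta(T_n)>0$, then $\langle T_n,d^n\rangle\ge0$, and $M$ is stable and non-simple in $R_{T_n}\mc B_n$. Applying $\Tw_{T_n}^{-1}$ to $M$ and $\theta$ gives such an object in $\mc B_{n+1}$, of class $d^{n+1}$. The twist preserves the Euler form, so the new linear form is close to $\langle-,d^{n+1}\rangle$. This proves the step from $n$ to $n+1$. The same argument with the good object $T_n[1]$ gives the step from $n+1$ to $n$.

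In particular $d^n_j$ is the class of an object of $\mc H_{n,j}$. Fix $j$, and define $u:\mb R\to\mb R$ by
\[
u(\ell)=\lambda(d^n_j)+(c_j-\ell)\,r(d^n_j)\qquad\text{for }\ell_{n-1}\le\ell\le\ell_n .
\]
The form $\lambda+(c_{j_n}-\ell_n)r$ vanishes on $E_n$, so $u$ is well defined and continuous. For $\ell_{n-1}\le\ell\le\ell_n$, the form $\lambda+(c_j-\ell)r$ is non-negative on every indecomposable of $\mc H_{n,j}$. Hence $u\ge0$. By \eqref{eq:rec} and $r(E_n)>0$, the sequence $r(d^n_j)$ is non-decreasing. Hence $u$ is concave.

A non-negative concave function on $\mb R$ is constant. So $r(d^n_j)=0$ whenever $\ell_{n-1}<\ell_n$, and then for all $n$ by monotonicity. Now \eqref{eq:rec} forces $\langle T_n,d^n\rangle\le0$ and $d^n=d$ for all $n$.
\end{proof}

\begin{thm}\label{thm:attr}
Let $d$ be a dimension vector which is not the class of a vertex.
\begin{enumerate}
\item If $Q'$ is affine and $\Omega_*(d)\ne0$, then $\langle-,d\rangle=0$.
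\item If $Q=K_2$, then $\Omega_*(d)=-(y+y^{-1})A_\alpha(y^2)$ when $d=\delta\otimes\alpha$ with $(\alpha,e_j)\le0$ for all $j$, and $\Omega_*(d)=0$ otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose $\Omega_*(d)\ne0$. The quiver has no loops, so $d$ is not a multiple of a vertex. By Section \ref{sec:preDT}, for each generic $\theta$ near $\langle-,d\rangle$ there is a $\theta$-semistable $J$-module whose class is proportional to $d$ and at most $d$.

We may take this module to be nilpotent. Indeed, the moduli space of semistable modules is projective over the affine quotient \cite{Kin}, and its fibre over the origin consists of nilpotent modules. Scaling the arrows $(a,b)$ preserves the relations. It contracts the affine quotient to the origin, since every oriented cycle contains such an arrow. So this fibre is nonempty.

Passing to a stable factor leaves finitely many possible classes. Thus a positive multiple of $d$ is self-stable in $\mc B_0$, and Proposition \ref{prop:self} gives
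\begin{equation}\label{eq:cond}
r(d_j)=0,\qquad\langle[E]\otimes e_j,d\rangle\le0
\end{equation}
for all $j$ and all transjective $E$.

(1) Let $\delta'$ be the minimal imaginary root of $Q'$. Using $\chi'(e_k,\delta')=-\chi'(\delta',e_k)$ and $\chi(d_k,E)=-\chi(\tau^{-1}E,d_k)$, we obtain
\[
\langle[E]\otimes\delta',d\rangle=\sum_k\chi'(\delta',e_k)\,\chi\bigl([E]-[\tau^{-1}E],d_k\bigr).
\]
Sum this over $E,\tau^{-1}E,\dots,\tau^{1-h}E$. By (A1), the result is a linear combination of the numbers $\chi(\delta,d_k)=-r(d_k)$, so it is zero. By \eqref{eq:cond}, it is also a sum of non-positive terms with the positive coefficients $\delta'_j$. Hence every $\langle[E]\otimes e_j,d\rangle$ vanishes. These classes span the lattice, which proves (1).

(2) For $K_2$, the first condition in \eqref{eq:cond} says that $d=\delta\otimes\alpha$. For such a class,
\[
\langle\beta\otimes e_j,\delta\otimes\alpha\rangle=r(\beta)\,(\alpha,e_j),
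\]
so the second condition says that $(\alpha,e_j)\le0$ for all $j$.

Assume these inequalities. Take an admissible $Z$ with $m_j=\varepsilon-(\alpha,e_j)$, for small $\varepsilon>0$. Then $\theta=-\operatorname{Re}Z$ vanishes on $d$ and is close to $\langle-,d\rangle$, and $\mb A_0^\theta=\mb A_{1/2}$. By Theorem \ref{thm:DT} this series is a product of commuting factors, one for each class. A small generic perturbation of $\theta$ therefore does not change the BPS invariant of $d$. Its value is given by Corollary \ref{cor:gauge}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMP} G. Beaujard, J. Manschot and B. Pioline, \emph{Vafa--Witten invariants from exceptional collections}, Comm. Math. Phys. 385 (2021).
\bibitem{BDT} G. Bonelli, F. Del Monte and A. Tanzini, \emph{BPS quivers of five-dimensional SCFTs, topological strings and $q$-Painlev\'e equations}, arXiv:2007.11596.
\bibitem{BDLP} P. Bousseau, P. Descombes, B. Le Floch and B. Pioline, \emph{BPS dendroscopy on local $\mb P^2$}, arXiv:2210.10712.
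\bibitem{Bri} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).
\bibitem{BDG} T. Bridgeland, F. Del Monte and L. Giovenzana, \emph{Invariant stability conditions on certain Calabi--Yau threefolds}, preprint (2024).
\bibitem{Cec} S. Cecotti, \emph{Categorical tinkertoys for $\mc N=2$ gauge theories}, Internat. J. Modern Phys. A 28 (2013).
\bibitem{CNV} S. Cecotti, A. Neitzke and C. Vafa, \emph{R-twisting and 4d/2d correspondences}, arXiv:1006.3435.
\bibitem{CZ} C. Closset and M. Del Zotto, \emph{On 5d SCFTs and their BPS quivers. Part I: B-branes and brane tilings}, arXiv:1912.13502.
\bibitem{CBH} W. Crawley-Boevey and M. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).
\bibitem{Dav} B. Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. 68 (2017).
\bibitem{DM} B. Davison and S. Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential, and quantum enveloping algebras}, Invent. Math. 221 (2020).
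\bibitem{Del} F. Del Monte, \emph{BPS spectra and algebraic solutions of discrete integrable systems}, arXiv:2306.01626.
\bibitem{DL} F. Del Monte and P. Longhi, \emph{Quiver symmetries and wall-crossing invariance}, Comm. Math. Phys. 398 (2023).
\bibitem{DR} V. Dlab and C. M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 173 (1976).
\bibitem{GL} W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273 (1987).
\bibitem{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem{Hap} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge Univ. Press, 1988.
\bibitem{HRV} T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, with an appendix by N. Katz, Invent. Math. 174 (2008).
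\bibitem{Hua} J. Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra 226 (2000).
\bibitem{Kel11} B. Keller, \emph{Deformed Calabi--Yau completions}, J. Reine Angew. Math. 654 (2011).
\bibitem{Kel13} B. Keller, \emph{The periodicity conjecture for pairs of Dynkin diagrams}, Ann. of Math. 177 (2013).
\bibitem{Kin} A. King, \emph{Moduli of representations of finite dimensional algebras}, Q. J. Math. 45 (1994).
\bibitem{KQ} A. King and Y. Qiu, \emph{Exchange graphs and Ext quivers}, Adv. Math. 285 (2015).
\bibitem{Lon} P. Longhi, \emph{On the BPS spectrum of 5d $SU(2)$ super-Yang--Mills}, arXiv:2101.01681.
\bibitem{MMNS} A. Morrison, S. Mozgovoy, K. Nagao and B. Szendr\H oi, \emph{Motivic Donaldson--Thomas invariants of the conifold and the refined topological vertex}, Adv. Math. 230 (2012).
\bibitem{Mou} L. Mou, \emph{Scattering diagrams of quivers with potentials and mutations}, arXiv:1910.13714.
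\bibitem{Moz} S. Mozgovoy, \emph{Motivic Donaldson--Thomas invariants and McKay correspondence}, arXiv:1107.6044.
\bibitem{MP} S. Mozgovoy and B. Pioline, \emph{Attractor invariants, brane tilings and crystals}, arXiv:2012.14358.
\bibitem{Sch} O. Schiffmann, \emph{Indecomposable vector bundles and stable Higgs bundles over smooth projective curves}, Ann. of Math. 183 (2016).
\bibitem{ST} P. Seidel and R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).
\bibitem{Xing} Y. Xing, \emph{Refined attractor Donaldson--Thomas invariants of quiver models for local toric del Pezzo surfaces and local $\mathrm{PdP}_2$}, arXiv:2612.05298.
\bibitem{Xio} Y. Xiong, \emph{Invariant stability conditions of local $\mb P^1\times\mb P^1$ (after Del Monte--Longhi)}, preprint (2024).
\end{thebibliography}

\end{document}
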